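\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\hil}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ffi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Dynamical Localization for $d$-Dimensional Random Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coined quantum walks on $\Z^d$ with independent random phases. Joye proved that dynamical localization holds when the coin is close to a permutation matrix which traps the walker on finite orbits. We give a short, self-contained proof of this theorem, with explicit constants and with any prescribed rate of decay. The resolvent is expanded by making the visited states absorbing, one at a time. Each step costs one integral over a single phase, and the resulting paths are self-avoiding, so that they cannot stay on the trapping orbits. No finite volume restriction, eigenvalue estimate or resampling argument is needed.
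\end{abstract}

\section{Introduction}

A coined quantum walk is the discrete time unitary dynamics of a particle with an internal degree of freedom on a lattice, see \cite{Ke} for an overview. A static disordered environment is modeled by attaching random phases to the transition amplitudes. The question is then whether the walker stays near its starting point forever, as in the Anderson model \cite{An}. In dimension one this is the subject of \cite{JM}, \cite{ASW}. In arbitrary dimension, Joye \cite{J2} proved dynamical localization for coins close to a permutation matrix whose walk has finite orbits.

The proof in \cite{J2} uses the fractional moment method of Aizenman and Molchanov \cite{AM}. Since the walk is off-diagonal, the direct argument of \cite{J1} for nearly diagonal unitary operators does not apply. Following \cite{ABJ}, one instead constructs unitary restrictions to boxes, estimates the probability that their eigenvalues come close to a given point, and bounds their resolvents perturbatively. The proof is completed by several results of Hamza, Joye and Stolz \cite{HJS}: an a priori bound on fractional moments, two resampling arguments which lead back to infinite volume, and the passage from fractional moments to dynamics. This scheme was later carried over to trees \cite{HJ} and to the hexagonal lattice \cite{Sa}. Recently, Joye, Schaefer and Warzel \cite{JSW} treated scattering walks on general graphs. They also work with unitary finite volume restrictions, and they reach the dynamics through eigenfunction correlators.

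The aim of this note is to prove the theorem of \cite{J2} directly, on the basis of two observations. First, the restrictions need not be unitary. If the walker is simply absorbed on a set of states, the evolution is a contraction which does not involve the phases of these states. The effect of one more absorbing state is given by a scalar factor, and conservation of probability controls both the fractional moment and the second moment of that factor. Second, repeating this operation produces paths which never visit the same state twice. Such a path has to leave each finite orbit of the unperturbed walk after a bounded number of steps, and it picks up a small matrix element whenever it does so.

The tools have well known precedents. Self-avoiding expansions of the resolvent go back at least to \cite{An}. They were combined with fractional moments for self-adjoint operators by Hundertmark \cite{H}, Tautenhahn \cite{T} and Schenker \cite{Sch}, and our iteration is modeled on that of \cite{Sch}. In those works every hopping term is small compared with the disorder, and self-avoidance improves the constants. Here every state has a transition amplitude of modulus close to one, and self-avoidance is what makes the expansion converge. The rank one formula we use is the renewal equation for monitored quantum walks, see \cite{GVWW}. The idea of bounding second moments by fractional ones is due to Graf \cite{G}. Its unitary version, and the use of the Poisson kernel to deduce dynamical localization from it, are in \cite{HJS}. We prove what we need of all this. The only outside results used are the spectral theorem and two textbook facts of Fourier analysis, stated in Section \ref{secdyn}.

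Let us finally mention two related topics which we leave aside. The walks of \cite{JSW} carry only one random phase per vertex, whereas we use one phase per basis vector, as in \cite{J2}; we do not reprove the results of \cite{JSW}. Self-avoiding paths also occur in \cite{AJ}, for the opposite purpose of bounding from below the localization length of walks which are far from permutations.

\section{The Model and Main Result}

The model is that of \cite{J2}. Let $I_\pm=\{\pm1,\dots,\pm d\}$ and $r(\tau)=\mbox{sign}(\tau)e_{|\tau|}$ for $\tau\in I_\pm$, where $e_1,\dots,e_d$ are the coordinate vectors of $\Z^d$. The Hilbert space $\hil=\C^{2d}\otimes l^2(\Z^d)$ has the orthonormal basis $|\alpha\ket=|\tau,x\ket$, labeled by the \emph{states}
\[
\alpha=(\tau,x)\in\cE=I_\pm\times\Z^d .
\]
We use the norm $|x|=\max_i|x_i|$ and write $|\alpha-\beta|=|x-y|$ if $\alpha=(\tau,x)$ and $\beta=(\sigma,y)$. For $p\geq 0$, the moments of the position operator are defined by $|X|^p|\tau,x\ket=|x|^p|\tau,x\ket$.

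Given a coin matrix $C\in U(2d)$ and the shift $S|\tau,x\ket=|\tau,x+r(\tau)\ket$, the deterministic walk is the unitary operator $\s=S(C\otimes\I)$, that is
\begin{equation}\label{dqw}
\s|\sigma,x\ket=\sum_{\tau\in I_\pm}C_{\tau,\sigma}\,|\tau,x+r(\tau)\ket .
\end{equation}
Let $\omega=(\omega_\alpha)_{\alpha\in\cE}$ be random variables with values in $\T=\R/2\pi\Z$. The random walk is
\begin{equation}\label{uu}
U_\omega(C)=\D(\omega)\s,\qquad\mbox{where}\quad \D(\omega)|\alpha\ket=e^{i\omega_\alpha}|\alpha\ket .
\end{equation}

\noindent{\bf Assumption R:} The $\omega_\alpha$ are independent, with a common distribution $l(\theta)d\theta$ such that $l\in L^\infty(\T)$.

\medskip
We set $\rho=2\pi\|l\|_\infty$ and note that $\rho\geq1$.

For a permutation $\pi$ of $I_\pm$, let $C_\pi|\tau\ket=|\pi(\tau)\ket$. The permutations considered in \cite{J2} are those for which the displacements add up to zero along each cycle:
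\begin{equation}\label{sumcond}
\sum_{k=0}^{m_j-1}r(\pi^k(\tau_j))=0\quad\mbox{for every cycle }(\tau_j,\pi(\tau_j),\dots,\pi^{m_j-1}(\tau_j))\mbox{ of }\pi .
\end{equation}
We denote by $m=\max_j m_j\leq 2d$ the largest cycle length. The following is the main theorem of \cite{J2}, with the constants made explicit.

\begin{theorem}\label{dynloc}
Let Assumption R hold and let $\pi$ satisfy (\ref{sumcond}). Fix any $g>0$ and set
\begin{equation}\label{const}
\lambda=4d\rho\, e^{2g},\qquad \delta=(2\lambda^m)^{-2},\qquad c=\rho\lambda^m .
\end{equation}
Then, for every $C\in U(2d)$ with $\|C-C_\pi\|\leq\delta$:
\begin{enumerate}
\item almost surely, the spectrum of $U_\omega(C)$ is pure point;
\item almost surely, for all $p\geq0$ and all finitely supported $\psi\in\hil$,
\[
\sup_{n\in\Z}\big\||X|^pU_\omega^n(C)\psi\big\|<\infty ;
\]
\item for all $x,y\in\Z^d$ and $\tau,\sigma\in I_\pm$,
\[
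\E\Big[\sup_{f\in C(\U),\ \|f\|_\infty\leq1}\big|\bra\tau,x|f(U_\omega(C))|\sigma,y\ket\big|\Big]\leq c\,e^{-g|x-y|},
\]
where $C(\U)$ denotes the continuous functions on the unit circle $\U$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $g>0$ is arbitrary, localization holds as soon as $\|C-C_\pi\|<\frac14(4d\rho)^{-2m}$. For the reflecting coin $\pi(\tau)=-\tau$ one has $m=2$, and this threshold is $2^{-10}(d\rho)^{-4}$.
\end{remark}

Theorem \ref{dynloc} rests on a resolvent estimate. From now on we write $U=U_\omega(C)$ and, for $|z|<1$,
\[
G(z)=(1-zU)^{-1},\qquad G(\beta,\alpha;z)=\bra\beta|G(z)|\alpha\ket .
\]

\begin{theorem}\label{ame}
Under the hypotheses of Theorem \ref{dynloc}, for all $\alpha\in\cE$ and $|z|<1$,
\begin{align}
\sum_{\beta\in\cE}e^{2g|\alpha-\beta|}\,\E\big(|G(\beta,\alpha;z)|^{1/2}\big)&\leq 2c,\label{frac}\\
(1-|z|^2)\sum_{\beta\in\cE}e^{2g|\alpha-\beta|}\,\E\big(|G(\beta,\alpha;z)|^{2}\big)&\leq c.\label{second}
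\end{align}
\end{theorem}

\begin{remark}
Only (\ref{second}) is needed for Theorem \ref{dynloc}, while (\ref{frac}) gives back the fractional moment estimate of \cite{J2}. Indeed, $(U-z)^{-1}$ equals $-z^{-1}G(1/z)$ if $|z|>1$ and $z^{-1}(G(\bar z)^*-1)$ if $0<|z|<1$. Hence, by Jensen's inequality,
\[
\E\big(|\bra\alpha|(U-z)^{-1}|\beta\ket|^s\big)\leq 3c\,e^{-4gs|\alpha-\beta|}
\]
for $\alpha\neq\beta$, $0<s\leq1/2$ and $1/2<|z|\neq1$. The rate has to be allowed to depend on $s$, since the left hand side tends to the probability that the matrix element is non-zero as $s\to0$.
\end{remark}

Theorem \ref{ame} is proved in Sections \ref{secpath} to \ref{seciter}, and Theorem \ref{dynloc} is deduced from it in Section \ref{secdyn}.

\section{Proofs}

The hypotheses of Theorem \ref{dynloc} are in force throughout. The letters $\lambda$, $\delta$ and $c$ always stand for the constants (\ref{const}).

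\subsection{Self-Avoiding Paths}\label{secpath}

Write $\alpha\to\alpha'$ if $\alpha=(\sigma,x)$ and $\alpha'=(\tau,x+r(\tau))$ for some $\tau\in I_\pm$. Each state has $2d$ successors, all at distance one. By (\ref{dqw}), $\bra\alpha'|\s|\alpha\ket$ equals $C_{\tau,\sigma}$ if $\alpha\to\alpha'$, and it vanishes otherwise.

Let $\Gamma_n(\alpha)$ be the set of paths $\gamma=(\gamma_0\to\gamma_1\to\dots\to\gamma_n)$ with $\gamma_0=\alpha$ whose states are pairwise distinct. Such a path may return to a site of $\Z^d$, but only with a different coin state. Its weight is
\[
w(\gamma)=\prod_{k=1}^n|\bra\gamma_k|\s|\gamma_{k-1}\ket|^{1/2},
\]
with $w(\gamma)=1$ if $n=0$.

\begin{lemma}\label{paths}
For every $\alpha\in\cE$,
\begin{equation}\label{series}
\sum_{n\geq0}(2\rho e^{2g})^n\sum_{\gamma\in\Gamma_n(\alpha)}w(\gamma)\leq\lambda^m .
\end{equation}
\end{lemma}

\begin{proof}
For the coin $C_\pi$, the walk (\ref{dqw}) permutes the states according to
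\[
\Pi(\sigma,x)=\big(\pi(\sigma),x+r(\pi(\sigma))\big).
\]
By (\ref{sumcond}), $\Pi^{m_j}(\sigma,x)=(\sigma,x)$ if $\sigma$ belongs to the $j$-th cycle of $\pi$. So every orbit of $\Pi$ has at most $m$ elements.

A step from one orbit to another has $\tau\neq\pi(\sigma)$, hence $|C_{\tau,\sigma}|=|(C-C_\pi)_{\tau,\sigma}|\leq\delta$. Any $m$ consecutive steps of $\gamma\in\Gamma_n(\alpha)$ involve $m+1$ distinct states, so at least one of these steps changes orbit. As all entries of $C$ have modulus at most one, we get
\[
w(\gamma)\leq\delta^{\lfloor n/m\rfloor/2}=(2\lambda^m)^{-\lfloor n/m\rfloor}.
\]
There are at most $(2d)^n$ paths in $\Gamma_n(\alpha)$. Writing $n=km+j$ with $0\leq j<m$, we bound the left hand side of (\ref{series}) by
\[
\sum_{n\geq0}\lambda^n(2\lambda^m)^{-\lfloor n/m\rfloor}=\sum_{k\geq0}2^{-k}\sum_{j=0}^{m-1}\lambda^j\leq\frac{2\lambda^m}{\lambda-1}\leq\lambda^m,
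\]
where we used $\lambda\geq4$.
\end{proof}

\subsection{Absorbing Restrictions}\label{secabs}

Fix $|z|<1$ and drop it from the notation. For a finite set $F\subset\cE$, let
\[
Q_F=1-\sum_{\alpha\in F}|\alpha\ket\bra\alpha|,\qquad G_F=(1-zQ_FU)^{-1},\qquad G_F(\beta,\alpha)=\bra\beta|G_F|\alpha\ket .
\]
The contraction $Q_FU$ describes a walker which is absorbed when it steps into $F$. We have $G_\emptyset=G$ and $\|G_F\|\leq(1-|z|)^{-1}$. Since $Q_FU=Q_F\D(\omega)\s$, the operator $G_F$ does not depend on the phases $\omega_\alpha$ with $\alpha\in F$.

The next proposition contains all the averaging in the proof.

\begin{proposition}\label{onestate}
Let $\alpha\notin F$ and $F'=F\cup\{\alpha\}$. Then, for all $\beta\in\cE$,
\begin{align}
\E\big(|G_F(\beta,\alpha)|^{1/2}\big)&\leq2\rho\,\E\big(|G_{F'}(\beta,\alpha)|^{1/2}\big),\label{half}\\
(1-|z|^2)\,\E\big(|G_F(\beta,\alpha)|^{2}\big)&\leq\rho\,\E\big(|G_{F'}(\beta,\alpha)|^{1/2}\big).\label{two}
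\end{align}
\end{proposition}

\begin{proof}
Let $\ffi=G_{F'}|\alpha\ket$, $\ffi(\beta)=\bra\beta|\ffi\ket$ and $a=z\bra\alpha|\s\ffi\ket$. None of these depends on $\omega_\alpha$, and $z\bra\alpha|U\ffi\ket=e^{i\omega_\alpha}a$. By definition,
\begin{equation}\label{phi}
\ffi=|\alpha\ket+zQ_{F'}U\ffi .
\end{equation}
The two terms on the right are orthogonal, and $U$ is unitary. Therefore
\[
1\leq\|\ffi\|^2=1+|z|^2\|Q_{F'}U\ffi\|^2\leq1+|z|^2\|\ffi\|^2-|a|^2,
\]
which gives
\begin{equation}\label{cons}
\|\ffi\|\geq1,\qquad(1-|z|^2)\|\ffi\|^2\leq1-|a|^2 .
\end{equation}
In particular $|a|<1$. Since $Q_F=Q_{F'}+|\alpha\ket\bra\alpha|$, equation (\ref{phi}) also reads $(1-zQ_FU)\ffi=(1-e^{i\omega_\alpha}a)|\alpha\ket$, so that
\begin{equation}\label{renewal}
G_F(\beta,\alpha)=\frac{\ffi(\beta)}{1-e^{i\omega_\alpha}a}.
\end{equation}

It remains to integrate over $\omega_\alpha$, whose density is at most $\rho/2\pi$, the other phases being fixed. We have
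\begin{equation}\label{ints}
\int_\T\frac{1}{|1-e^{i\theta}a|^{1/2}}\frac{d\theta}{2\pi}\leq2,\qquad
\int_\T\frac{1}{|1-e^{i\theta}a|^{2}}\frac{d\theta}{2\pi}=\frac1{1-|a|^2}.
\end{equation}
For the first bound we may assume $0\leq a<1$, and use $|1-e^{i\theta}a|=|e^{-i\theta}-a|\geq|\sin\theta|$ together with $\sin\theta\geq2\theta/\pi$ on $[0,\pi/2]$. The second formula is Parseval's identity for the geometric series.

The first bound in (\ref{ints}) yields (\ref{half}). The second formula and (\ref{cons}) yield
\[
(1-|z|^2)\int_\T|G_F(\beta,\alpha)|^2\,l(\omega_\alpha)d\omega_\alpha
\leq\rho\Big(\frac{|\ffi(\beta)|}{\|\ffi\|}\Big)^{2}
\leq\rho\Big(\frac{|\ffi(\beta)|}{\|\ffi\|}\Big)^{1/2}\leq\rho|\ffi(\beta)|^{1/2},
\]
because $|\ffi(\beta)|\leq\|\ffi\|$ and $\|\ffi\|\geq1$. Averaging over the other phases gives (\ref{two}).
\end{proof}

\subsection{Iteration}\label{seciter}

\begin{proof}[Proof of Theorem \ref{ame}]
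Fix $\beta\in\cE$ and set $h(F,\alpha)=\E(|G_F(\beta,\alpha)|^{1/2})$. The identity $G_F=1+zG_FQ_FU$ gives
\[
G_F(\beta,\alpha)=\bra\beta|\alpha\ket+z\sum_{\alpha'\notin F,\ \alpha\to\alpha'}G_F(\beta,\alpha')\,e^{i\omega_{\alpha'}}\bra\alpha'|\s|\alpha\ket .
\]
We use the subadditivity of $|\cdot|^{1/2}$, take expectations, and apply (\ref{half}) to each $\alpha'$:
\[
h(F,\alpha)\leq\bra\beta|\alpha\ket+2\rho\sum_{\alpha'\notin F,\ \alpha\to\alpha'}|\bra\alpha'|\s|\alpha\ket|^{1/2}\,h(F\cup\{\alpha'\},\alpha').
\]
Apply this inequality $N$ times, starting from $F=\{\alpha\}$. At each stage $F$ is the set of states already visited, so only self-avoiding paths occur. Bounding the last factor $h$ by $(1-|z|)^{-1/2}$, we obtain
\[
h(\{\alpha\},\alpha)\leq\sum_{n=0}^{N-1}(2\rho)^n\sum_{\substack{\gamma\in\Gamma_n(\alpha)\\ \gamma_n=\beta}}w(\gamma)+\frac{(2\rho)^N}{(1-|z|)^{1/2}}\sum_{\gamma\in\Gamma_N(\alpha)}w(\gamma).
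\]
The last term tends to zero as $N\to\infty$, since the series (\ref{series}) converges. After taking this limit, we multiply by $e^{2g|\alpha-\beta|}$ and sum over $\beta$. A path of $n$ steps ends at distance at most $n$ from $\alpha$, so Lemma \ref{paths} gives
\[
\sum_{\beta\in\cE}e^{2g|\alpha-\beta|}\,\E\big(|G_{\{\alpha\}}(\beta,\alpha)|^{1/2}\big)\leq\lambda^m .
\]
Now (\ref{frac}) and (\ref{second}) follow from (\ref{half}) and (\ref{two}) with $F=\emptyset$.
\end{proof}

\subsection{From the Resolvent to the Dynamics}\label{secdyn}

We need two classical facts, see \cite[Chapter I]{Ka}. First, the Poisson integrals of $f\in C(\U)$,
\[
f_t(\zeta)=\int_\T\frac{1-t^2}{|1-te^{-i\theta}\zeta|^2}\,f(e^{i\theta})\,\frac{d\theta}{2\pi},\qquad0<t<1,
\]
converge to $f$ uniformly on $\U$ as $t\uparrow1$. Second, Wiener's theorem states that, for any finite complex measure $\mu$ on $\U$,
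\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Big|\int_\U\zeta^n\,d\mu(\zeta)\Big|^2=\sum_{\zeta\in\U}|\mu(\{\zeta\})|^2 .
\]

\begin{proof}[Proof of Theorem \ref{dynloc}]
Let $K(\alpha,\beta)$ be the supremum of $|\bra\alpha|f(U)|\beta\ket|$ over $f\in C(\U)$ with $\|f\|_\infty\leq1$. It is measurable, because $C(\U)$ is separable.

\medskip\noindent\emph{Statement 3.}
By the functional calculus, we have in operator norm
\begin{equation}\label{poisson}
f(U)=\lim_{t\uparrow1}\,(1-t^2)\int_\T f(e^{i\theta})\,G(te^{-i\theta})^*G(te^{-i\theta})\,\frac{d\theta}{2\pi}.
\end{equation}
Set $M_\alpha(z)=\sum_{\nu\in\cE}e^{2g|\alpha-\nu|}|G(\nu,\alpha;z)|^2$. The triangle inequality gives
\begin{align*}
e^{g|\alpha-\beta|}\,|\bra\alpha|G(z)^*G(z)|\beta\ket|
&\leq\sum_{\nu\in\cE}e^{g|\alpha-\nu|}|G(\nu,\alpha;z)|\;e^{g|\beta-\nu|}|G(\nu,\beta;z)|\\
&\leq\tfrac12\big(M_\alpha(z)+M_\beta(z)\big).
\end{align*}
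Inserting this in (\ref{poisson}), along a fixed sequence $t_k\uparrow1$, we get a bound which is independent of $f$:
\[
e^{g|\alpha-\beta|}K(\alpha,\beta)\leq\liminf_{k\to\infty}\frac{1-t_k^2}{2}\int_\T\big(M_\alpha+M_\beta\big)(t_ke^{-i\theta})\,\frac{d\theta}{2\pi}.
\]
By Fatou's lemma, Tonelli's theorem and (\ref{second}), the right hand side has expectation at most $c$. This is statement 3.

\medskip\noindent\emph{Statement 2.}
By statement 3, the sum
\begin{equation}\label{as}
\sum_{\beta=(\sigma,y)\in\cE}(1+|y|)^pK(\beta,\alpha)
\end{equation}
has finite expectation. Hence, on a single event of probability one, it is finite for all $\alpha\in\cE$ and all integers $p\geq0$, and thus for all real $p\geq0$. We work on this event. Since $|\bra\beta|U^n|\alpha\ket|\leq K(\beta,\alpha)$ for all $n\in\Z$, the norm of $|X|^pU^n|\alpha\ket$ is bounded by (\ref{as}), uniformly in $n$. Statement 2 follows by linearity.

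\medskip\noindent\emph{Statement 1.}
Let $P_\zeta$ be the orthogonal projector onto $\ker(U-\zeta)$. For every $N\geq 1$, unitarity gives
\[
1=\sum_{\beta\in\cE}\ \frac1N\sum_{n=0}^{N-1}|\bra\beta|U^n|\alpha\ket|^2 .
\]
The term of index $\beta$ is at most $K(\beta,\alpha)^2$, which is summable on the same event. Letting $N\to\infty$, dominated convergence and Wiener's theorem give
\[
1=\sum_{\beta\in\cE}\sum_{\zeta\in\U}|\bra\beta|P_\zeta|\alpha\ket|^2=\sum_{\zeta\in\U}\big\|P_\zeta|\alpha\ket\big\|^2 .
\]
So every basis vector lies in the closed span of the eigenvectors of $U$.
\end{proof}

\begin{remark}
The coin entered only through the bound $|C_{\tau,\sigma}|\leq\delta$ for $\tau\neq\pi(\sigma)$, and translation invariance was never used. Theorem \ref{dynloc} therefore holds unchanged for permutation matrices decorated with phases, and for site-dependent unitary coins which satisfy this bound. The random phases need not be identically distributed either, provided they are independent with densities at most $\rho/2\pi$.
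\end{remark}

\end{document}
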